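\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Di}[1]{\DD_\infty(#1)}
\newcommand{\mset}[1]{\{\!\{ #1 \}\!\}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\cB}{\overline{B}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Geodesics for the Bottleneck Distance]{Geodesics for the Bottleneck Distance\\ on Arbitrary Metric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

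\begin{abstract}
We determine all metric pairs $(X,A)$ whose space $\Di{X,A}$ of persistence diagrams, with the bottleneck distance, is geodesic. This removes the properness hypothesis from a theorem of Che, Galaz-Garc\'ia, Guijarro, Membrillo Solis and Valiunas. For a complete length space $X$, the criterion is that $X\setminus A$ be locally compact. We also determine when $\Di{X,A}$ is a length space, and we describe all of its geodesics whenever it is geodesic.
\end{abstract}

\subjclass[2020]{53C23, 55N31, 54E35}
\keywords{bottleneck distance, persistence diagram, metric pair, geodesic space, length space}
\maketitle

\section{Introduction}
\label{s:intro}

Persistence diagrams summarize how the homology of a filtered space changes with the filtration parameter. They are usually compared by means of the bottleneck distance, for which they are stable under perturbations of the data \cite{CEH}. To interpolate between diagrams, or to average them, one needs to know whether distances are realized by paths. For diagrams in the plane, geodesics for the bottleneck and Wasserstein distances have been studied in \cite{Chowdhury,Turner,TMMH}.

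Following Bubenik and Elchesen \cite{BE}, one may replace the half-plane and its diagonal by any \emph{metric pair} $(X,A)$, where $X$ is a metric space and $A\subseteq X$ is non-empty and closed; see also \cite{BH,CGGM}. The countable multisets lying within bounded distance of $A$ then form a pseudometric space $\Di{X,A}$. Che, Galaz-Garc\'ia, Guijarro, Membrillo Solis and Valiunas \cite{CGGMV} decided, for every pair, whether this space is metric, complete or separable. Their criterion for geodesicity has an extra hypothesis. It says that, \emph{if $X$ is proper}, then $\Di{X,A}$ is geodesic exactly when the following holds:
\begin{itemize}
\item[(G)] there is a geodesic in $X/A$ from $x$ to $y$ whenever $y=A$ or $d(x,y)<d(x,A)$.
\end{itemize}
They also proved that (G) is always necessary, and that it is not sufficient for the sequence space $c_0$ with $A=\{0\}$.

Our main result settles the problem for all metric pairs. We write $\hX$ for the completion of $X$ and $\hA$ for the closure of $A$ in $\hX$. Open and closed balls in $X$ are denoted by $B_r(x)$ and $\cB_r(x)$.

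\begin{theorem}[Geodesicity]\label{thm:geodesic}
For any metric pair $(X,A)$, the following are equivalent.
\begin{enumerate}
\item The space $\Di{X,A}$ is geodesic.
\item For every closed set $C$ with $A\subseteq C\subseteq X$, every point of $X/C$ is joined to the basepoint $C$ by a geodesic in $X/C$.
\item Every $x\in X\setminus A$ has the following three properties:
\begin{enumerate}
\item $x$ is joined to $A$ by a geodesic in $X/A$;
\item if $y\in\hX$ and $d(x,y)<d(x,A)$, then $x$ is joined to $y$ by a geodesic in $X\cup\{y\}$;
\item the ball $B_r(x)$ is totally bounded for every $r<d(x,A)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

By (c), geodesicity of $\Di{X,A}$ forces a form of compactness on $X$. None of (a), (b), (c) follows from the other two, and one cannot restrict (b) to points $y\in X$: there is a bounded, locally compact, convex subset of the plane whose space of diagrams is not geodesic (Example~\ref{ex:independent}).

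If we only ask for distances to be approximated by lengths of paths, then compactness plays no role.

\begin{theorem}[Length property]\label{thm:length}
For any metric pair $(X,A)$, the space $\Di{X,A}$ is a length space if and only if, whenever $x,y\in X/A$ satisfy $y=A$ or $d(x,y)<d(x,A)$, there are paths in $X/A$ from $x$ to $y$ with lengths arbitrarily close to $d(x,y)$.
\end{theorem}

For complete spaces, the two theorems show that local compactness of $X\setminus A$ is all that has to be added to (G).

\begin{corollary}\label{cor:complete}
If $X/A$ is complete, then the following are equivalent.
\begin{enumerate}
\item $\Di{X,A}$ is geodesic.
\item $X\setminus A$ is locally compact and \textup{(G)} holds.
\item $X\setminus A$ is locally compact and $\Di{X,A}$ is a length space.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:normed}
If $X$ is a complete length space, then $\Di{X,A}$ is geodesic if and only if $X\setminus A$ is locally compact. If $X$ is a normed space and $A\neq X$, then $\Di{X,A}$ is geodesic if and only if $X$ is finite-dimensional.
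\end{corollary}

When $X$ is proper, $X/A$ is complete and $X\setminus A$ is locally compact, so Corollary~\ref{cor:complete} contains the criterion of \cite{CGGMV}. Corollary~\ref{cor:normed} extends the counterexample in $c_0$ to every infinite-dimensional normed space, Hilbert space included, and to every $A\neq X$.

Our last result describes the geodesics themselves. Already in the plane, a bottleneck geodesic need not come from interpolating an optimal matching \cite{Chowdhury}. Nevertheless, it can be split into trajectories of individual points.

\begin{theorem}[Decomposition]\label{thm:decomposition}
Suppose that $\hX\setminus\hA$ is locally compact; this holds whenever $\Di{X,A}$ is geodesic. A map $\xi\colon[0,1]\to\Di{X,A}$ is $L$-Lipschitz if and only if there is a countable, uniformly bounded family of $L$-Lipschitz paths $\eta_k\colon[0,1]\to\hX/\hA$, $k\in K$, such that
\begin{equation}\label{eq:decomposition}
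d_\infty\big(\xi(t),\mset{\eta_k(t):k\in K}\big)=0\qquad\text{for all } t\in[0,1].
\end{equation}
In particular, $\xi$ is a constant speed geodesic if and only if such a family exists with $L=d_\infty(\xi(0),\xi(1))$.
\end{theorem}

The conclusion fails in Hilbert space, even if the $\eta_k$ are only required to be continuous (Example~\ref{ex:no-decomposition}).

Two devices in the proof of Theorem~\ref{thm:geodesic} come from \cite{CGGMV}. One is to follow a distinguished point along a path of diagrams, a quarter of the way at a time \cite[Lemma~6.5]{CGGMV}. The other is to obtain an optimal matching by adjoining limit points to the diagrams \cite[Proposition~6.2]{CGGMV}. The main new ingredient is a family of test diagrams, in which a closed set is represented by points of infinite multiplicity that must absorb one extra point. This yields condition (2), and with it the compactness in (c). For the converse, we take limits only at points that are too far from $A$ to be left unmatched, and we keep one end of each matched pair in $X$. This makes both properness and completeness unnecessary.

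Bubenik and Hartsock \cite{BH} treat the subspace $\overline{D}_\infty(X,A)$ of diagrams having only finitely many points at distance at least $\delta$ from $A$, for each $\delta>0$. They show that it is a length space when $X$ is, and that it is geodesic when $X$ is geodesic and every point has a nearest point in $A$. Thus the obstruction (c) is invisible in that subspace. Theorems~\ref{thm:length} and~\ref{thm:decomposition} have precedents for the Hausdorff distance, where there are no multiplicities to keep track of. Sosov \cite{Sosov} characterized when that distance is intrinsic, M\'emoli and Wan \cite{MW} represented Hausdorff geodesics over a compact space by families of Lipschitz paths, and Akofor \cite{Akofor} represented Lipschitz paths of precompact sets by paths in the completion. For finite diagrams, decompositions into trajectories, known as vines, are studied by Hull, Payne and Weighill \cite{HPW}. Theorem~\ref{thm:decomposition} is restricted to Lipschitz paths, but it allows infinite diagrams with accumulation points.

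Section~\ref{s:preliminaries} fixes notation and identifies the diagrams at distance zero from each other. Theorem~\ref{thm:geodesic} is proved in Section~\ref{s:geodesicity}. Section~\ref{s:length} deals with Theorem~\ref{thm:length} and the two corollaries, and Section~\ref{s:decomposition} with Theorem~\ref{thm:decomposition}.

\section{Preliminaries}
\label{s:preliminaries}

We use standard facts about length spaces, for which see \cite{BBI}. A \emph{geodesic} in a pseudometric space is a path whose length equals the distance between its endpoints. The space is \emph{geodesic} if all pairs of points are joined by geodesics, and it is a \emph{length space} if all distances are infima of lengths of paths. A path of finite length $L>0$ gives, on passing to arc length, a $1$-Lipschitz map on $[0,L]$ with the same endpoints.

From now on $(X,A)$ is a metric pair, and we abbreviate
\[
|x|=d(x,A).
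\]
The open $r$-neighborhood of a set $Y$ is denoted by $B_r(Y)$. For a non-empty closed set $C\subseteq X$, the quotient $X/C$ has basepoint $C$ and metric
\[
d_{X/C}(x,y)=\min\{d(x,y),\,d(x,C)+d(y,C)\}.
\]
If $d_{X/A}(x,y)<|x|$, then $y\neq A$ and $d_{X/A}(x,y)=d(x,y)$. Hence the two metrics agree locally on $X\setminus A$, and a path that avoids $A$ has the same length in $X$ as in $X/A$. We regard $X/A$ as a subspace of $\hX/\hA$. If $X$ is complete, then so is $X/A$ \cite[Section~4]{CGGMV}.

\begin{defn}\label{d:descent}
Let $C\subseteq X$ be non-empty and closed, and let $x\in X$ satisfy $r=d(x,C)>0$. A \emph{descent} from $x$ to $C$ is a $1$-Lipschitz map $\eta\colon[0,r)\to X$ such that $\eta(0)=x$ and $d(\eta(t),C)=r-t$ for all $t$.
\end{defn}

A descent from $x$ to $C$ exists if and only if $x$ is joined to $C$ by a geodesic in $X/C$. Indeed, a descent becomes such a geodesic when we put $\eta(r)=C$. Conversely, a unit speed geodesic $\eta$ from $x$ to $C$ in $X/C$ satisfies $d(\eta(t),C)=r-t$. For $s<t<r$ we have $d_{X/C}(\eta(s),\eta(t))=t-s<(r-s)+(r-t)$, so $d(\eta(s),\eta(t))=t-s$.

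\begin{defn}\label{d:diagram}
A \emph{diagram} on $(X,A)$ is a countable family $\sigma=\mset{x_i:i\in I}$ of points of $X\setminus A$ with $\sup_i|x_i|<\infty$, considered up to reindexing. A family that also contains points of $A$ represents the diagram obtained by deleting them.

A \emph{matching} between $\sigma$ and $\tau=\mset{y_j:j\in J}$ is a set $M\subseteq I\times J$ in which each index of $I$, and each index of $J$, occurs at most once. Its \emph{cost} is the supremum of the numbers $d(x_i,y_j)$ for $(i,j)\in M$, together with $|x_i|$ and $|y_j|$ for the unmatched indices $i$ and $j$; here $\sup\varnothing=0$. The \emph{bottleneck distance} $d_\infty(\sigma,\tau)$ is the infimum of the costs of all matchings, and $\Di{X,A}$ is the set of diagrams with this pseudometric.
\end{defn}

This is the space studied in \cite{CGGMV}, where the unmatched points are instead paired with auxiliary points of $A$. It is a subspace of $\Di{\hX,\hA}$. It also coincides with $\Di{X/A,\{A\}}$, because a pair with $d_{X/A}(x,y)=|x|+|y|$ can be left unmatched at no extra cost. In particular, bounded countable families $(x_k)$ and $(y_k)$ in $X/A$ satisfy
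\begin{equation}\label{eq:termwise}
d_\infty\big(\mset{x_k:k\in K},\mset{y_k:k\in K}\big)\leq\sup_{k\in K}d_{X/A}(x_k,y_k).
\end{equation}

For $U\subseteq X\setminus A$, let $\sigma(U)\in\{0,1,\dots,\infty\}$ be the number of indices $i$ with $x_i\in U$. In such counts we do not distinguish between infinite cardinals. A point of $X\setminus A$ is an \emph{accumulation point} of $\sigma$ if $\sigma(U)=\infty$ for each of its neighborhoods $U\subseteq X\setminus A$. The next lemma is a variant of von Neumann's theorem on sequences with the same cluster points; compare \cite{Halmos}.

\begin{lem}\label{lem:zero}
Two diagrams satisfy $d_\infty(\sigma,\tau)=0$ if and only if $\sigma(U)=\tau(U)$ for every open set $U\subseteq X\setminus A$.
\end{lem}

\begin{proof}
Suppose that $d_\infty(\sigma,\tau)=0$. Any finite subfamily of $\sigma$ in $U$ has positive distance from $X\setminus U\supseteq A$, so a matching of small enough cost pairs all its members with points of $\tau$ in $U$. Thus $\sigma(U)\leq\tau(U)$, and equality follows by symmetry.

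Suppose now that the counts agree. Then $\sigma$ and $\tau$ have the same set $E$ of accumulation points. A point $z\notin E\cup A$ has an open neighborhood $U$ with finite count, and its multiplicity $\sigma(U)-\sigma(U\setminus\{z\})$ in $\sigma$ equals its multiplicity in $\tau$. Given $\eps>0$, we can therefore match the points outside $W=B_\eps(E)$ at zero cost. Each point of either diagram in $W$ lies in a ball $B_\eps(e)\subseteq W$ with $e\in E$, and so is within $2\eps$ of infinitely many points of the other diagram in $W$. Enumerate the points of both diagrams in $W$. Alternating between the diagrams, match the first unused point with an unused point of the other diagram in $W$ at distance less than $2\eps$. Every point is eventually used, so $d_\infty(\sigma,\tau)\leq2\eps$.
\end{proof}

\section{Geodesicity: Proof of Theorem~\ref{thm:geodesic}}
\label{s:geodesicity}

We prove the implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ in this order. The first lemma introduces the test diagrams. It is stated for paths of any finite length, as we will need it again in Section~\ref{s:length}.

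\begin{lem}\label{lem:track}
Let $Y\subseteq X\setminus A$ be a bounded countable set, possibly empty, and let $\tau$ be the diagram consisting of infinitely many copies of each point of $Y$. Put $C=A\cup\overline{Y}$ and $h=d(\cdot,C)$. Let $x\in X\setminus C$, $r=h(x)$ and $\sigma=\tau\sqcup\mset{x}$. Then $d_\infty(\sigma,\tau)=r$. Moreover, if $\sigma$ and $\tau$ are joined by a path of length $L<\infty$, then there is a $1$-Lipschitz path $u\colon[0,r/4]\to X$ such that $u(0)=x$ and
\[
r-t\leq h(u(t))\leq L-t\qquad\text{for all }t\in[0,r/4].
\]
\end{lem}

\begin{proof}
The function $h$ is $1$-Lipschitz and $h(z)\leq|z|$. So, under a matching of cost $c$, the values of $h$ at matched points differ by at most $c$, and $h\leq c$ at unmatched points. It follows that $H(\rho)=\sup_{z\in\rho}h(z)$ is a $1$-Lipschitz function on $\Di{X,A}$. Since $H(\sigma)=r$ and $H(\tau)=0$, we get $d_\infty(\sigma,\tau)\geq r$. On the other hand, we may leave $x$ unmatched, or match it with a copy of any $y\in Y$. In both cases the remaining points can be matched at zero cost, because the multiplicities are infinite. Hence $d_\infty(\sigma,\tau)=r$.

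Let $\xi\colon[0,L]\to\Di{X,A}$ be a $1$-Lipschitz path from $\sigma$ to $\tau$; note that $L\geq r$. For $t\leq r/4$ there is a matching of cost less than $r/3$ between $\sigma$ and $\xi(t)$. It pairs $x$ with a point $u(t)\in\xi(t)$ satisfying $h(u(t))>2r/3$, and all other points of $\xi(t)$ satisfy $h<r/3$. In particular $u(t)$ does not depend on the matching, and $u(0)=x$.

For $s,t\in[0,r/4]$, a matching of cost less than $r/3$ between $\xi(s)$ and $\xi(t)$ must pair $u(s)$ with a point where $h>r/3$, that is, with $u(t)$. As $d_\infty(\xi(s),\xi(t))\leq|s-t|<r/3$, we obtain $d(u(s),u(t))\leq|s-t|$. This gives $h(u(t))\geq r-t$, while $h(u(t))\leq H(\xi(t))\leq d_\infty(\xi(t),\tau)\leq L-t$.
\end{proof}

\begin{lem}\label{lem:concat}
Let $S\subseteq X$ and $f\colon S\to(0,\infty)$. Suppose that each $x\in S$ is the initial point of a $1$-Lipschitz path $u_x\colon[0,f(x)/4]\to S$ with $f(u_x(t))=f(x)-t$. Then each $x\in S$ is the initial point of a $1$-Lipschitz map $\eta\colon[0,f(x))\to S$ with $f(\eta(t))=f(x)-t$.
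\end{lem}

\begin{proof}
Let $x_0=x$, and let $x_{n+1}$ be the final point of $u_{x_n}$. Then $f(x_n)=(3/4)^nf(x)$, so $\sum_n f(x_n)/4=f(x)$. Take $\eta$ to be the concatenation of the paths $u_{x_n}$.
\end{proof}

\begin{lem}\label{lem:1-2}
If $\Di{X,A}$ is geodesic and $C\supseteq A$ is closed, then every $x\in X\setminus C$ admits a descent to $C$.
\end{lem}

\begin{proof}
Let $r=d(x,C)$ and choose $c_n\in C$ with $d(x,c_n)\to r$. Put $Y=\{c_n:n\in\NN\}\setminus A$ and $C'=A\cup\overline Y$, so that $C'\subseteq C$ and $d(x,C')=r$. Applying Lemma~\ref{lem:track} to geodesics, at each point of $X\setminus C'$, we see that Lemma~\ref{lem:concat} applies with $S=X\setminus C'$ and $f=d(\cdot,C')$. It gives a descent $\eta$ from $x$ to $C'$. This is also a descent to $C$, since
\[
r-t\leq d(\eta(t),C)\leq d(\eta(t),C')=r-t.\qedhere
\]
\end{proof}

The next step takes place entirely in $X$. For (c) we adapt the familiar construction of a closed set without nearest points in an infinite-dimensional normed space.

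\begin{lem}\label{lem:2-3}
Suppose that, for every closed set $C\supseteq A$, every point of $X\setminus C$ admits a descent to $C$. Then every $x\in X\setminus A$ has properties \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:geodesic}.
\end{lem}

\begin{proof}
Property (a) is the case $C=A$. For the others we use the following observation.
\begin{itemize}
\item[$(*)$] If $F\subseteq X$ is closed and $0<d(x,F)<|x|$, then there is a descent from $x$ to $F$.
\end{itemize}
Indeed, a descent $\eta$ from $x$ to $A\cup F$ satisfies $|\eta(t)|\geq|x|-t>d(x,F)-t=d(\eta(t),A\cup F)$, and therefore $d(\eta(t),F)=d(x,F)-t$.

We prove (b). If $y\in X$, then either $y=x$, or $(*)$ with $F=\{y\}$ gives the required geodesic. So let $y\in\hX\setminus X$, and put
\[
S=\{z\in X:d(z,y)<|z|\},\qquad f=d(\cdot,y).
\]
Take any $x\in S$, let $r=f(x)$, and let $F=\{z\in X:d(z,y)\leq r/2\}$. We claim that $d(x,F)=r/2$. The inequality $d(x,F)\geq r/2$ is clear. Choose $y_n\in X$ with $\delta_n=d(y_n,y)\to0$. For large $n$ we have $\delta_n<r/2$ and $d(x,y_n)<|x|$, so there is a geodesic in $X$ from $x$ to $y_n$. Its point at distance $r/2-\delta_n$ from $y_n$ belongs to $F$ and is within $r/2+2\delta_n$ of $x$. This proves the claim.

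By $(*)$ there is a descent $u\colon[0,r/2)\to X$ from $x$ to $F$, and
\[
r-t\leq d(u(t),y)\leq d(u(t),F)+r/2=r-t<|x|-t\leq|u(t)|.
\]
Thus $u(t)\in S$ and $f(u(t))=r-t$. By Lemma~\ref{lem:concat}, every $x\in S$ is the initial point of a $1$-Lipschitz map $\eta\colon[0,d(x,y))\to X$ with $d(\eta(t),y)=d(x,y)-t$. Adding the endpoint $y$ gives a geodesic in $X\cup\{y\}$.

To prove (c), suppose that $B_R(x)$ is not totally bounded for some $R<|x|$. Then there are $\eps>0$ and points $y_n\in B_R(x)$ with $d(y_n,y_m)\geq5\eps$ for $n\neq m$. Passing to a subsequence, we may assume that $d(x,y_n)\to s$, where $5\eps/2\leq s\leq R$. Put $r=s-\eps$ and choose $N\geq1$ such that
\[
0<d(x,y_n)-(r+1/n)<2\eps\qquad\text{for all }n\geq N.
\]
For $n\geq N$, let $z_n$ be the point at distance $r+1/n$ from $x$ on a geodesic from $x$ to $y_n$; such a geodesic exists by (b). Then $d(z_n,y_n)<2\eps$, so $d(z_n,z_m)>\eps$ for $n\neq m$. Hence $F=\{z_n:n\geq N\}$ is closed, and $d(x,F)=r\in(0,|x|)$.

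Let $\eta$ be a descent from $x$ to $F$, and choose $t\in[0,r)$ with $r-t<\eps/2$. The ball $B_{\eps/2}(\eta(t))$ contains at most one point of $F$, so the distance $d(\eta(t),F)=r-t$ is attained at some $z_n$. But then $r+1/n=d(x,z_n)\leq t+(r-t)=r$, a contradiction.
\end{proof}

For the remaining implication we need the following refinement of \cite[Proposition~6.2]{CGGMV}.

\begin{prop}\label{prop:matching}
Suppose that \textup{(c)} holds at every point of $X\setminus A$. Let $\sigma,\tau\in\Di{X,A}$ and $r=d_\infty(\sigma,\tau)$. Then there are $\sigma',\tau'\in\Di{\hX,\hA}$ with $d_\infty(\sigma,\sigma')=d_\infty(\tau,\tau')=0$, and a matching of cost at most $r$ between $\sigma'$ and $\tau'$, such that
\begin{enumerate}
\item[(i)] every matched pair contains a point $z\in X$ with $|z|>r$;
\item[(ii)] every unmatched point lies in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\sigma=\mset{x_i:i\in I}$ and $\tau=\mset{y_j:j\in J}$, and take matchings $M_n$ whose costs tend to $r$. Call $i\in I$ \emph{high} if $|x_i|>r$, and likewise for $j\in J$. Let $i$ be high and $r<R<|x_i|$. For large $n$, the index $i$ has a partner $j_n(i)$ under $M_n$, and $y_{j_n(i)}$ lies in the totally bounded set $B_R(x_i)$. The same applies to the partners $i_n(j)$ of a high index $j$. Since $I$ and $J$ are countable, a diagonal argument lets us pass to a subsequence along which
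\begin{itemize}
\item each $(i,j)\in I\times J$ belongs to $M_n$ either for all large $n$ or for only finitely many $n$;
\item for each high $i$, the points $y_{j_n(i)}$ converge to some $y_i^*\in\hX$;
\item for each high $j$, the points $x_{i_n(j)}$ converge to some $x_j^*\in\hX$.
\end{itemize}
We have $d(x_i,y_i^*)\leq r$ and $d(x_j^*,y_j)\leq r$, so these limits lie outside $\hA$.

Let $M$ consist of the pairs $(i,j)$ that belong to $M_n$ for all large $n$ and in which at least one index is high. Any two such pairs lie in a common $M_n$, so $M$ is a matching. Also, $d(x_i,y_j)\leq r$ for $(i,j)\in M$. Let $I^*\subseteq I$ and $J^*\subseteq J$ be the sets of high indices left unmatched by $M$, and define
\[
\sigma'=\sigma\sqcup\mset{x_j^*:j\in J^*},\qquad
\tau'=\tau\sqcup\mset{y_i^*:i\in I^*}.
\]
These are diagrams on $(\hX,\hA)$, as the new points are limits of old ones. Enlarge $M$ by pairing $x_i$ with $y_i^*$ for $i\in I^*$, and $x_j^*$ with $y_j$ for $j\in J^*$. Every pair now involves a high index. The unmatched points belong to $\sigma$ or $\tau$, and their indices are not high. Thus the cost is at most $r$, and (i) and (ii) hold.

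If $i\in I^*$, then the sequence $j_n(i)$ takes each value only finitely often. Hence $y_i^*$ is an accumulation point of $\tau$ in $\hX\setminus\hA$. An open set $U\subseteq\hX\setminus\hA$ containing one of these points has $\tau(U)=\tau'(U)=\infty$, and any other has $\tau(U)=\tau'(U)$ trivially. By Lemma~\ref{lem:zero}, $d_\infty(\tau,\tau')=0$. In the same way, $d_\infty(\sigma,\sigma')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geodesic}]
By the remark after Definition~\ref{d:descent}, Lemma~\ref{lem:1-2} gives $(1)\Rightarrow(2)$ and Lemma~\ref{lem:2-3} gives $(2)\Rightarrow(3)$.

Assume (3), let $\sigma,\tau\in\Di{X,A}$ be at distance $r$, and apply Proposition~\ref{prop:matching}. Each matched pair consists of a point $z\in X$ and a point $w\in\hX$ with $d(z,w)\leq r<|z|$. By (b), the two are joined by a geodesic in $X\cup\{w\}$. Each unmatched point $z$ lies in $X$ and has $|z|\leq r$. By (a), it is joined to $A$ by a geodesic in $X/A$. Parametrize all these geodesics on $[0,1]$ with constant speed, so that the points of $\sigma'$ occur at time $0$ and those of $\tau'$ at time $1$. We obtain a countable, uniformly bounded family of $r$-Lipschitz paths $\eta_k\colon[0,1]\to\hX/\hA$, $k\in K$, with $\eta_k(t)\in X/A$ for $0<t<1$.

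By \eqref{eq:termwise}, the diagrams $\rho_t=\mset{\eta_k(t):k\in K}$ form an $r$-Lipschitz path from $\sigma'$ to $\tau'$ in $\Di{\hX,\hA}$, and $\rho_t\in\Di{X,A}$ for $0<t<1$. Replacing $\rho_0$ by $\sigma$ and $\rho_1$ by $\tau$ changes no distances. The result is a geodesic from $\sigma$ to $\tau$ in $\Di{X,A}$.
\end{proof}

\begin{example}\label{ex:independent}
Each of (a), (b), (c) can fail while the other two hold. For (a), take $X=\{0,1\}$ and $A=\{0\}$. For (c), take an infinite-dimensional Banach space and $A=\{0\}$. For (b), consider the subsets
\[
X=\big([0,1]\times[0,2]\big)\setminus\big([\tfrac12,1]\times\{0\}\big),\qquad A=[0,1]\times\{2\}
\]
of the Euclidean plane. The set $X$ is bounded, convex and locally compact, and it satisfies (G), (a) and (c). The points $x=(0,0)$ and $y=(1,0)\in\hX$ have $d(x,y)<|x|$, but the only geodesic between them in $\hX$ passes through $(\frac12,0)\notin X\cup\{y\}$. So $\Di{X,A}$ is not geodesic. In particular, completeness cannot be omitted from Corollary~\ref{cor:complete}.
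\end{example}

\begin{example}
Condition (3) holds for many spaces that are not proper. It holds for every $A$ when $X$ is an open convex subset of $\R^n$, because the half-open segment $[x,y)$ lies in $X$ for all $x\in X$ and $y\in\hX$. It also holds when $X$ is a connected graph with edges of length one and arbitrary vertex degrees, and $A$ is its set of vertices.
\end{example}

\section{Length property: Proofs of Theorem~\ref{thm:length} and Corollaries~\ref{cor:complete} and~\ref{cor:normed}}
\label{s:length}

For Theorem~\ref{thm:length}, we apply Lemma~\ref{lem:track} to paths that are almost shortest and control the accumulated error.

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Suppose that the condition on $X/A$ holds. Given $L>d_\infty(\sigma,\tau)$, take a matching of cost less than $L$. Deleting the pairs with $d(x,y)\geq\max\{|x|,|y|\}$ does not increase its cost. The points of each remaining pair are joined by an $L$-Lipschitz path $[0,1]\to X/A$, and each unmatched point is joined to $A$ by such a path. By \eqref{eq:termwise}, these paths, suitably oriented, form an $L$-Lipschitz path $[0,1]\to\Di{X,A}$ from $\sigma$ to $\tau$. So $\Di{X,A}$ is a length space.

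Conversely, suppose that $\Di{X,A}$ is a length space. Let $x\in X\setminus A$, and let either $y=A$ or $0<d(x,y)<|x|$. Put $Y=\varnothing$ in the first case and $Y=\{y\}$ in the second. With $h$ as in Lemma~\ref{lem:track}, we have $r=h(x)=d_{X/A}(x,y)$. Fix $0<\delta<1/4$ and set $x_0=x$. Given $x_n$ with $h(x_n)>0$, apply the lemma at $x_n$ to a path of length at most $(1+\delta)h(x_n)$. It yields a $1$-Lipschitz path in $X$, defined on $[0,h(x_n)/4]$, from $x_n$ to a point $x_{n+1}$ with
\[
\tfrac34h(x_n)\leq h(x_{n+1})\leq(\tfrac34+\delta)h(x_n).
\]
Along this path, $h\leq(1+\delta)h(x_n)$. Concatenation gives a $1$-Lipschitz map $\eta\colon[0,\ell)\to X$ starting at $x$, where
\[
\ell\leq\frac r4\sum_{n=0}^\infty\Big(\frac34+\delta\Big)^n=\frac{r}{1-4\delta},
\]
and $h(\eta(t))\to0$ as $t\to\ell$. If $y=A$, this says that $\eta(t)\to y$ in $X/A$. Otherwise, take $\delta$ so small that $r/(1-4\delta)<|x|$. Then $|\eta(t)|\geq|x|-\ell>0$, and again $\eta(t)\to y$. Setting $\eta(\ell)=y$ and letting $\delta\to0$ completes the proof.
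\end{proof}

The next proof runs the usual Hopf--Rinow argument \cite[Section~2.5]{BBI} inside the balls that stay away from $A$.

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
First, $\cB_s(x)$ is complete whenever $s<|x|$. Indeed, a Cauchy sequence in this ball converges in $X/A$ to a point at distance at least $|x|-s$ from $A$, and hence converges in $X$.

If (1) holds, then these balls are compact by property (c), so $X\setminus A$ is locally compact. Properties (a) and (b) give (G). Thus $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ follows from Theorem~\ref{thm:length}.

Assume (3) and fix $x\in X\setminus A$. A path in $X/A$ that starts at $x$ and has length less than $|x|$ avoids $A$. So, by Theorem~\ref{thm:length}, every $y$ with $d(x,y)<|x|$ is joined to $x$ by paths in $X$ whose lengths tend to $d(x,y)$. Consequently,
\begin{equation}\label{eq:balls}
d\big(y,\cB_s(x)\big)\leq s'-s\qquad\text{whenever }0<s<s'<|x|\text{ and }y\in\cB_{s'}(x).
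\end{equation}
Let $R$ be the supremum of the radii $s<|x|$ for which $\cB_s(x)$ is compact. By local compactness, $R>0$. Suppose that $R<|x|$. By \eqref{eq:balls}, the ball $\cB_R(x)$ is totally bounded, and hence compact. It lies in the open, locally compact set $X\setminus A$, so $B_{2\delta}(\cB_R(x))$ has compact closure for some $0<\delta<|x|-R$. By \eqref{eq:balls} this neighborhood contains $\cB_{R+\delta}(x)$, contrary to the choice of $R$. Thus $\cB_s(x)$ is compact for all $s<|x|$, which proves (c).

Now let either $y=A$, or $y\in\hX$ with $0<d(x,y)<|x|$. In the second case $y\in X$, since the balls are complete. Put $r=d_{X/A}(x,y)\leq|x|$, and take $1$-Lipschitz paths $\eta_n\colon[0,\ell_n]\to X/A$ from $x$ to $y$ with $\ell_n\to r$. For $t<r$, the restrictions $\eta_n|_{[0,t]}$ are $1$-Lipschitz paths in the compact set $\cB_t(x)\subseteq X$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges pointwise on $[0,r)$ to a $1$-Lipschitz map $\eta\colon[0,r)\to X$. It satisfies $d_{X/A}(\eta(t),y)\leq r-t$, so putting $\eta(r)=y$ gives the geodesic required in (a) or (b). Theorem~\ref{thm:geodesic} now yields (1).
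\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normed}]
Let $X$ be a complete length space. The projection $X\to X/A$ does not increase lengths, so $\Di{X,A}$ is a length space by Theorem~\ref{thm:length}. As $X/A$ is complete, the first assertion follows from Corollary~\ref{cor:complete}. In particular, $\Di{X,A}$ is geodesic when $X$ is a finite-dimensional normed space. Conversely, let $X$ be a normed space with $A\neq X$ and $\Di{X,A}$ geodesic. By (c), some ball of positive radius is totally bounded, and Riesz's lemma shows that $X$ is finite-dimensional.
\end{proof}

\section{Decomposition: Proof of Theorem~\ref{thm:decomposition}}
\label{s:decomposition}

We first construct a family of trajectories, possibly uncountable, which has the right number of points in every open set at every time. We then pass to a countable subfamily with the same counts.

\begin{prop}\label{prop:trajectories}
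Let $Z$ be a complete metric space with a point $o$ such that $Z\setminus\{o\}$ is locally compact, and let $\xi\colon[0,1]\to\Di{Z,\{o\}}$ be $L$-Lipschitz. Then there is a uniformly bounded family of $L$-Lipschitz paths $\eta_k\colon[0,1]\to Z$, $k\in\Lambda$, such that
\begin{equation}\label{eq:counts}
\#\{k\in\Lambda:\eta_k(t)\in U\}=\xi(t)(U)
\end{equation}
for all $t\in[0,1]$ and all open sets $U\subseteq Z\setminus\{o\}$.
\end{prop}

\begin{proof}
A \emph{listing} of a diagram is a sequence $(z_i)_{i\in\NN}$ in $Z$ that represents it and takes the value $o$ infinitely often. A listing of $\rho$ and a matching of cost $c$ between $\rho$ and $\rho'$ give a listing of $\rho'$ in which each term has moved by at most $c$. To obtain it, replace the matched terms by their partners and the unmatched ones by $o$. Then put the unmatched points of $\rho'$ in positions originally occupied by $o$, leaving infinitely many of those positions unused.

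For $n\geq1$, apply this successively to $\xi(0),\xi(1/n),\dots,\xi(1)$, using matchings of cost at most $(L+1/n)/n$. Let $(z_i^n(t))_{i\in\NN}$ be the resulting listing of $\xi(\lfloor nt\rfloor/n)$. All these points lie within $d_\infty(\xi(0),\varnothing)+L$ of $o$, and
\begin{equation}\label{eq:almost-lip}
d\big(z_i^n(s),z_i^n(t)\big)\leq(L+1/n)(|s-t|+1/n).
\end{equation}

Fix a non-principal ultrafilter $\omega$ on the positive integers. Let $Z_\omega$ be the space of bounded sequences in $Z$, with distance $\lim_\omega d(z_n,z_n')$ and with sequences at distance zero identified; see \cite[Chapter~I.5]{BrH}. Constant sequences embed $Z$ isometrically in $Z_\omega$, and $Z$ is closed there because it is complete. Moreover, $Z\setminus\{o\}$ is open in $Z_\omega$. To see this, let $z\neq o$ and take $0<\delta<d(z,o)$ such that the closed $\delta$-ball about $z$ in $Z$ is compact. A sequence with $\lim_\omega d(z_n,z)<\delta$ has an ultralimit in this ball, and is identified with that ultralimit in $Z_\omega$.

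Let $\NN_\omega$ be the set of sequences $(i_n)$ in $\NN$, where two sequences are identified if they agree for $\omega$-almost all $n$. For $\alpha=[(i_n)]\in\NN_\omega$, define
\[
\zeta_\alpha\colon[0,1]\to Z_\omega,\qquad\zeta_\alpha(t)=\big[(z_{i_n}^n(t))_n\big].
\]
These paths are uniformly bounded, and they are $L$-Lipschitz by \eqref{eq:almost-lip}. We claim that
\begin{equation}\label{eq:ultra-counts}
\#\{\alpha\in\NN_\omega:\zeta_\alpha(t)\in U\}=\xi(t)(U)
\end{equation}
for all $t$ and all open sets $U\subseteq Z\setminus\{o\}$.

Fix $t$ and write $\xi(t)=\mset{x_j:j\in J}$ with all $x_j\neq o$. Choose matchings $M_n$ between $\xi(t)$ and $\xi(\lfloor nt\rfloor/n)=\mset{z_i^n(t):i\in\NN}$ whose costs tend to zero. Each $j\in J$ has a partner $i_n(j)$ for all large $n$, and so determines an element $\alpha(j)=[(i_n(j))]$ with $\zeta_{\alpha(j)}(t)=x_j$. Distinct indices have distinct partners, so $j\mapsto\alpha(j)$ is injective. This proves the inequality $\geq$ in \eqref{eq:ultra-counts}.

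For the reverse inequality we may assume that $\xi(t)(U)$ is finite. Let $\alpha=[(i_n)]$ satisfy $\zeta_\alpha(t)=z\in U$, and choose $\delta>0$ with $B_{2\delta}(z)\subseteq U$, where balls are taken in $Z$. For $\omega$-almost all $n$, the point $z_{i_n}^n(t)$ lies in $B_\delta(z)$ and $M_n$ has cost less than $\delta$. Since $o\notin U$, this point is then matched, and its partner $x_j$ lies in $U$. There are only finitely many such indices $j$, so one of them occurs for $\omega$-almost all $n$. For this index $\alpha=\alpha(j)$, which proves \eqref{eq:ultra-counts}.

It remains to cut the paths $\zeta_\alpha$ into pieces lying in $Z$. The set $T_\alpha=\zeta_\alpha^{-1}(Z\setminus\{o\})$ is open in $[0,1]$. Let $\Lambda$ be the set of pairs $k=(\alpha,T)$, where $T$ is a connected component of $T_\alpha$, and define
\[
\eta_k(t)=\begin{cases}\zeta_\alpha(t)&\text{if }t\in T,\\ o&\text{if }t\notin T.\end{cases}
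\]
If $b\in\overline T\setminus T$, then $\zeta_\alpha(b)\in Z$ because $Z$ is closed, while $b\notin T_\alpha$. Hence $\zeta_\alpha(b)=o$, and it follows that $\eta_k$ is an $L$-Lipschitz path in $Z$. Each $t\in T_\alpha$ lies in exactly one component, so \eqref{eq:ultra-counts} implies \eqref{eq:counts}.
\end{proof}

\begin{lem}\label{lem:countable}
Let $(p_k)_{k\in\Lambda}$ be a family of points in a separable metric space $P$. Then there is a countable set $K\subseteq\Lambda$ such that $\#\{k\in K:p_k\in V\}=\#\{k\in\Lambda:p_k\in V\}$ in $\{0,1,\dots,\infty\}$ for every open set $V\subseteq P$.
\end{lem}

\begin{proof}
Fix a countable base of $P$. For each basic set $W$, select all indices $k$ with $p_k\in W$ if there are finitely many, and a countably infinite set of them otherwise. Let $K$ be the set of selected indices. If $V$ contains a basic set of the second kind, then both counts are infinite. If not, each $p_k\in V$ lies in a basic set of the first kind, so $k\in K$.
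\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
We first check that $\hX\setminus\hA$ is locally compact when $\Di{X,A}$ is geodesic. Given $z\in\hX\setminus\hA$, choose $x\in X$ with $d(x,z)<|z|/4$. Then $|z|/2<|x|$, so $B_{|z|/2}(x)$ is totally bounded by Theorem~\ref{thm:geodesic}. Its closure in $\hX$ is a compact neighborhood of $z$.

If a family as in the statement exists, then $\xi$ is $L$-Lipschitz by \eqref{eq:termwise}. Conversely, let $\xi$ be $L$-Lipschitz, and apply Proposition~\ref{prop:trajectories} with $Z=\hX/\hA$ and $o=\hA$. Let $Z_0\subseteq Z$ be the closure of the countable set consisting of $o$ and the points of $\xi(q)$ for rational $q$. Taking $U=Z\setminus Z_0$ in \eqref{eq:counts} shows that $\eta_k(q)\in Z_0$ for every $k$ and every rational $q$. By continuity, all the $\eta_k$ belong to $P=C([0,1],Z_0)$, which is separable in the uniform metric.

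Let $K\subseteq\Lambda$ be given by Lemma~\ref{lem:countable}. For each $t$ and each open set $U\subseteq Z\setminus\{o\}$, the set $\{\eta\in P:\eta(t)\in U\}$ is open. Hence \eqref{eq:counts} remains true with $K$ in place of $\Lambda$, and Lemma~\ref{lem:zero} gives \eqref{eq:decomposition}. The last assertion follows because $\xi$ is a constant speed geodesic exactly when it is $d_\infty(\xi(0),\xi(1))$-Lipschitz.
\end{proof}

If $\xi(t)$ has no accumulation point in $\hX\setminus\hA$, then the proof of Lemma~\ref{lem:zero} shows that the two diagrams in \eqref{eq:decomposition} are equal. We finish by showing that the local compactness hypothesis cannot be dropped.

\begin{example}\label{ex:no-decomposition}
Let $X=\ell_2$ with orthonormal basis $e_0,e_1,\dots$, and let $A=\{10e_0\}$. For $m\geq1$ put $w_m(t)=(|t-\frac12|+\frac1m)e_m$, and let $\tau(t)$ consist of infinitely many copies of each $w_m(t)$. Define $\xi(t)=\tau(t)\sqcup\mset{0}$ for $t\leq\frac12$, and $\xi(t)=\tau(t)$ for $t>\frac12$. Since $0$ is an accumulation point of $\tau(\frac12)$, Lemma~\ref{lem:zero} gives $d_\infty(\xi(\frac12),\tau(\frac12))=0$. Hence $\xi$ is $1$-Lipschitz.

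Suppose that \eqref{eq:decomposition} holds for some family of continuous paths. By Lemma~\ref{lem:zero}, one of them, say $\eta$, satisfies $\eta(0)=0$. By the same lemma, $\eta(1)\neq0$, and for each $t$ the point $\eta(t)$ lies in the closed set $\{0,10e_0\}\cup\{w_m(t):m\geq1\}$. The point $w_m(t)$ is at distance at least $1/m$ from the rest of this set, so $\{t:\eta(t)=w_m(t)\}$ is both open and closed in $[0,1]$. The same is true of $\{t:\eta(t)=10e_0\}$. None of these sets contains $t=0$, so all of them are empty. Thus $\eta$ is identically $0$, contradicting $\eta(1)\neq0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Akofor}
E.~Akofor, \emph{On quasiconvexity of precompact-subset spaces}, arXiv:2308.07725.

\bibitem{BrH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren der mathematischen Wissenschaften, vol.~319, Springer, 1999.

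\bibitem{BE}
P.~Bubenik and A.~Elchesen, \emph{Universality of persistence diagrams and the bottleneck and Wasserstein distances}, arXiv:1912.02563.

\bibitem{BH}
P.~Bubenik and I.~Hartsock, \emph{Topological and metric properties of spaces of generalized persistence diagrams}, arXiv:2205.08506.

\bibitem{BBI}
D.~Burago, Y.~Burago, and S.~Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics, vol.~33, American Mathematical Society, 2001.

\bibitem{CGGM}
M.~Che, F.~Galaz-Garc\'ia, L.~Guijarro, and I.~Membrillo Solis, \emph{Metric geometry of spaces of persistence diagrams}, arXiv:2109.14697.

\bibitem{CGGMV}
M.~Che, F.~Galaz-Garc\'ia, L.~Guijarro, I.~Membrillo Solis, and M.~Valiunas, \emph{Basic metric geometry of the bottleneck distance}, Proc. Amer. Math. Soc. (2024), doi:10.1090/proc/16776; arXiv:2205.09718.

\bibitem{Chowdhury}
S.~Chowdhury, \emph{Geodesics in persistence diagram space}, arXiv:1905.10820.

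\bibitem{CEH}
D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer, \emph{Stability of persistence diagrams}, Discrete Comput. Geom. \textbf{37} (2007), 103--120.

\bibitem{Halmos}
P.~R. Halmos, \emph{Permutations of sequences and the Schr\"oder--Bernstein theorem}, Proc. Amer. Math. Soc. \textbf{19} (1968), 509--510.

\bibitem{HPW}
M.~Hull, T.~Payne, and T.~Weighill, \emph{Real tree vineyards have vines}, arXiv:2610.20046.

\bibitem{MW}
F.~M\'emoli and Z.~Wan, \emph{Characterization of Gromov-type geodesics}, arXiv:2105.05369.

\bibitem{Sosov}
E.~N. Sosov, \emph{On Hausdorff intrinsic metric}, Lobachevskii J. Math. \textbf{8} (2001), 185--189.

\bibitem{Turner}
K.~Turner, \emph{Medians of populations of persistence diagrams}, arXiv:1307.8300.

\bibitem{TMMH}
K.~Turner, Y.~Mileyko, S.~Mukherjee, and J.~Harer, \emph{Fr\'echet means for distributions of persistence diagrams}, Discrete Comput. Geom. \textbf{52} (2014), 44--70.

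\end{thebibliography}

\end{document}
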